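\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CN}{\mathcal{C}_N}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[The $\Sy(\infty)$ master field on compact surfaces]{Random ramified coverings of compact surfaces:\\ the $\Sy(\infty)$ master field and its fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article determines the large $N$ limit of the monodromy of random ramified coverings of degree $N$, that is, of the $\Sy(N)$-Yang-Mills measure, on every compact surface, orientable or not. The case of the disk is due to F. Gabriel. Except on the sphere and the projective plane, where the limit is flat, the Wilson loop of a contractible loop converges to the planar master field of its lift, and the other Wilson loops vanish. If each branch point moves $s_N$ sheets, this remains true on a torus or a Klein bottle of area $T$ if and only if $p(N)e^{-TN/s_N}\to0$, where $p(N)$ is the number of partitions of $N$.

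These results follow from a method of images: up to a bounded error, any cumulant of traces of monodromies is a sum of planar cumulants over deck transformations. This holds uniformly over prescribed ramification profiles. It yields the optimal speed of convergence, a central limit theorem, an expansion in powers of $1/N$ and Poisson statistics along closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional Yang-Mills measure attaches a random element of a compact group to each loop on a surface. For the symmetric group $\Sy(N)$, T. L\'evy showed in \cite{Levy1} that it describes the monodromy of a random ramified covering with $N$ sheets. The partition function of this model was studied by A. D'Adda and P. Provero in \cite{DP}.

For the unitary group, the normalized traces of the holonomies, or Wilson loops, converge to a master field as $N$ goes to infinity. This was proved on the plane in \cite{AS} and \cite{Levy2}, and on the sphere in \cite{DN}. A. Dahlqvist and T. Lemoine treated the torus in \cite{DL1} and \cite{DL2}. They conjectured that in higher genus the limit is again obtained by lifting loops to the universal cover, and Dahlqvist recently proved it for orientable surfaces in \cite{Dah}.

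For the symmetric group, F. Gabriel constructed the master field on the plane and the disk in \cite{Gab}. His proof uses the independence of the monodromies around the faces of a graph, which is lost on a closed surface. The results that we know on closed surfaces concern coverings without Poisson branch points. M. Magee and D. Puder proved in \cite{MP} that, in a uniform unramified covering of an orientable surface of genus at least two, a non-contractible loop has a bounded mean number of closed lifts. The limit laws are given in \cite{PZ} and \cite{Maoz}. Another approach is due to E. Cassidy \cite{Cas}, who also reports an extension to Fuchsian groups by Klukowski. Coverings of the sphere with a prescribed linear number of simple branch points are studied in \cite{CLW}.

In this article, we extend Gabriel's theorem to all compact surfaces, for all the evanescent ramification types that he considers. On the torus and the Klein bottle there is a phase transition when the branch points move about $\sqrt N$ sheets, and we locate it exactly. For loops drawn in a graph, and for simple or prescribed ramification, we go beyond the law of large numbers and compute all the cumulants of the traces up to a bounded error. In the special case of unramified coverings of orientable surfaces, this recovers results of \cite{MP}, \cite{PZ} and \cite{Maoz}, which we do not use. We do not treat prescribed ramification profiles on the sphere or the projective plane. On the sphere, we show that the corresponding convergence theorem is false.

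The proof grades the character expansion by a formal variable $q$. Each coefficient of a cumulant is then a sum over connected two-dimensional complexes, each of order $N$ to the power of its Euler characteristic. The leading complexes are contractible, so they lift to the universal cover. It remains to show that one can set $q=1$. Several ingredients are borrowed. The counting of lifts through quotient graphs comes from \cite{Nica} and \cite{LP}, and the smallness of the cumulants of falling factorials appears in \cite{Fer}. The truncation of the character sum is the strategy of \cite{MP}, and we carry it out with spin networks in the spirit of \cite{Levy3} and \cite{Dah}. The use of Markov's inequality in the variable $1/N$ is the polynomial method of \cite{CGTV} and \cite{MPV}.

\subsection{Layout}
The models and the theorems are presented in Section \ref{sec:results}. Section \ref{sec:cum} contains the proof of the method of images and of its consequences for fluctuations. The master field is obtained in Section \ref{sec:cov}. Section \ref{sec:disk} gives the counterexample in genus zero, and Section \ref{sec:ex} a computation on the torus.

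\section{Wilson loops on a compact surface}\label{sec:results}

\subsection{Reminder and definitions}
Let $\Sigma$ be a compact connected Riemannian surface of area $T$, whose boundary is geodesic or empty. We write $\chi(\Sigma)$ for its Euler characteristic, $\widetilde\Sigma$ for its universal cover and $|D|$ for the area of $D$. Permutations are seen as matrices, so that $\Tr\sigma$ is the number of fixed points of $\sigma$. The number of its cycles of length $j$ is $c_j(\sigma)$.

Let $\CN$ be a conjugacy class of $\Sy(N)$ whose elements move $s_N\geq2$ points, and let $\theta=N/s_N$. The walk $(S^N_t)_{t\ge0}$ starts at the identity and is multiplied at rate $\theta$ by a uniform element of $\CN$. Following \cite{Gab}, we call $(\CN)$ \emph{evanescent} if $s_N/N\to0$ and $jc_j(\CN)/s_N$ converges for every $j\geq2$. The main example is the class of transpositions.

\begin{definition}
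For a finite set $Y\subset\Sigma$, let $\mathcal H_Y$ be the set of homomorphisms $h:\pi_1(\Sigma\setminus Y)\to\Sy(N)$ which send the small loops around the points of $Y$ into $\CN$. Let $\mathcal P$ be the law of the Poisson process whose intensity is $\theta$ times the area. The random ramified covering is the pair $(Y,h)$ with law proportional to
\[
\mathcal P(dY)\,(\#\CN)^{-\#Y}\sum_{h\in\mathcal H_Y}\delta_h .
\]
A rectifiable loop $\ell$ almost surely avoids $Y$. Its Wilson loop is $W^N_\ell=\frac1N\Tr h_\ell$.
\end{definition}

For transpositions on the disk, this is the model of \cite[Section 4]{Gab}.

A \emph{graph} $\G$ is a cell decomposition of $\Sigma$ with piecewise smooth edges. Its sets of vertices, edges and faces are $\mathsf V$, $\mathsf E$ and $\mathsf F$. Each face $F$ has a boundary loop $\partial F$, and a \emph{side} is an occurrence of an edge in one of these loops. An interior edge carries two sides and a boundary edge carries one. Let $\E^0$ be the expectation for independent uniform permutations $(h_e)_{e\in\mathsf E}$. Given conjugation-invariant laws $\nu_F$, with densities $f_F$ with respect to the uniform law, the \emph{lattice measure} is defined by
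\begin{equation}\label{eq:lattice}
\E[X]=\E^0\Big[X\prod_Ff_F(h_{\partial F})\Big]\Big/\E^0\Big[\prod_Ff_F(h_{\partial F})\Big].
\end{equation}
By van Kampen's theorem, extending a homomorphism on $\pi_1(\G)$ to an element of $\mathcal H_Y$ amounts to writing each $h_{\partial F}$ as a product of $\#(Y\cap F)$ elements of $\CN$. The monodromy of the random covering along $\G$ is therefore given by \eqref{eq:lattice}, where $\nu_F$ is the law of $S^N_{|F|}$ and the points of $Y\cap F$ correspond to the jumps \cite[Chapter 5]{Levy1}.

We use two results of \cite{Gab} on evanescent sequences. First, $jc_j(S^N_t)/N$ converges in probability to a constant $m_j(t)$, and $m_1(t)=e^{-t}$ (Theorems 2.6 and 2.7 there). Second, the planar Wilson loops converge in probability to a function $\phi$ on rectifiable loops (Theorem 3.3 and Remark 3.2 there). This function is continuous for the convergence with fixed endpoints, which is uniform convergence together with convergence of the lengths.

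If $\widetilde\Sigma$ is not a sphere, any loop in $\widetilde\Sigma$ lies in a disk, which has a smooth area-preserving embedding in the plane. This defines $\phi$ on the loops of $\widetilde\Sigma$. The value does not depend on the embedding, by \eqref{eq:lattice} and continuity. For a loop $\ell$ in $\Sigma$ with lift $\tilde\ell$, we set
\[
\Phi(\ell)=\begin{cases}\phi(\tilde\ell)&\text{if $\ell$ is contractible,}\\0&\text{otherwise.}\end{cases}
\]

\subsection{Theorems of convergence}
Let $p(N)$ be the number of partitions of $N$. Recall that $p(N)\le e^{c_0\sqrt N}$ and $\log p(N)\sim c_0\sqrt N$, where $c_0=\pi\sqrt{2/3}$.

\begin{theorem}\label{th:master}
Let $(\CN)$ be evanescent and let $\omega_N=p(N)e^{-TN/s_N}$.
\begin{enumerate}
\item If $\Sigma$ has a boundary or if $\chi(\Sigma)<0$, then $W^N_\ell\to\Phi(\ell)$ in probability for every rectifiable loop $\ell$.
\item On the torus and the Klein bottle, the same conclusion holds if and only if $\omega_N\to0$. If $\omega_N\to\infty$, the covering is unramified with probability tending to one.
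\item On the sphere and the projective plane, $W^N_\ell$ converges in probability to $1$ if $\ell$ is contractible and to $0$ otherwise.
\end{enumerate}
\end{theorem}

In particular, simple ramified coverings have a master field on every compact surface. The transition in (2) takes place at $s_N\sim T\sqrt N/c_0$.

For the finer results, we fix a graph and allow two kinds of faces in \eqref{eq:lattice}. A face is \emph{diffusive} if $\nu_F$ is the law at time $|F|$ of the walk by transpositions. It is \emph{rigid} if $\nu_F$ is uniform on a conjugacy class, which may depend arbitrarily on $N$. In that case $x_{F,j}$ denotes the proportion of points lying in cycles of length $j$. A rigid face represents a branch point with a prescribed profile, or a hole with a prescribed boundary condition. We make one of the following assumptions:
\begin{enumerate}
\item[(a)] $\Sigma$ has a boundary;
\item[(b)] $\Sigma$ is closed and $\chi(\Sigma)<0$;
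\item[(c)] $\Sigma$ is closed, $\chi(\Sigma)=0$, and some face $F_0$ is diffusive, or is rigid with $x_{F_0,1}\le1-\delta$ for a fixed $\delta>0$.
\end{enumerate}
If $\Sigma$ is closed and all faces are rigid, we also assume that the product of the signs of the classes is $1$. Otherwise the measure does not exist.

Give each face of $\widetilde\Sigma$ the law of its projection. For finitely many loops in $\widetilde\Sigma$, we apply \eqref{eq:lattice} to a large finite subcomplex, whose choice does not matter (Section \ref{sec:int}). This is a planar model, in which the faces have independent conjugacy classes. We denote joint cumulants by $\kappa^\Sigma$ and $\kappa^{\widetilde\Sigma}$.

\begin{theorem}\label{th:images}
Assume (a), (b) or (c), and let $\ell_1,\dots,\ell_n$ be loops in $\G$. If they are all contractible, with lifts $\tilde\ell_1,\dots,\tilde\ell_n$, then
\[
\kappa^\Sigma(\Tr h_{\ell_1},\dots,\Tr h_{\ell_n})=\sum_{\gamma_2,\dots,\gamma_n\in\pi_1(\Sigma)}\kappa^{\widetilde\Sigma}\big(\Tr h_{\tilde\ell_1},\Tr h_{\gamma_2\tilde\ell_2},\dots,\Tr h_{\gamma_n\tilde\ell_n}\big)+O(1),
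\]
and for large $N$ the terms of the sum vanish outside a fixed finite set. If one of the loops is not contractible, the left-hand side is $O(1)$. The bounds are uniform in the classes of the rigid faces.
\end{theorem}

\begin{theorem}\label{th:fluct}
Under the same assumptions, the following statements hold.
\begin{enumerate}
\item There is a polynomial $\Psi_{\ell_1,\dots,\ell_n}$ in finitely many of the $x_{F,j}$ such that, uniformly,
\[
\kappa^\Sigma(\Tr h_{\ell_1},\dots,\Tr h_{\ell_n})=N\Psi_{\ell_1,\dots,\ell_n}(x)+O(1).
\]
If the $x_{F,j}$ converge, the variables $\sqrt N(W^N_\ell-\E W^N_\ell)$ converge jointly in law to a centred Gaussian family with covariance $\lim\Psi_{\ell,\ell'}(x)$.
\item If all faces are diffusive, then $\E W^N_\ell=\Phi(\ell)+O(1/N)$, and every cumulant of Wilson loops has an asymptotic expansion to all orders in $1/N$.
\item In case (b), let $\alpha_1,\dots,\alpha_r$ be loops in $\G$ which are primitive closed geodesics for some hyperbolic metric, with pairwise distinct images. Then the variables $c_j(h_{\alpha_i})$ converge jointly in law to independent Poisson variables of parameters $1/j$.
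\end{enumerate}
\end{theorem}

The Gaussian limit is not trivial (Section \ref{sec:ex}), so the speed $N^{-1/2}$ is optimal. By (1), the Wilson loops converge as soon as the eigenvalue distributions of the prescribed classes do. This fails on the sphere, already with one rigid face, that is, on a disk with a boundary condition.

\begin{proposition}\label{prop:disk}
Consider simple ramified coverings of a disk of large enough area $T$, and a simple loop $\ell$ enclosing an area $T/4$. There are classes $\mathcal B_N$, whose eigenvalue distributions converge, such that $W^N_\ell$ has no limit in law when the boundary monodromy is conditioned to lie in $\mathcal B_N$.
\end{proposition}

\section{Cumulants of Wilson loops}\label{sec:cum}

In this section $\ell_1,\dots,\ell_n$ are non-constant loops with $L$ edges in total. The constants $C,\varepsilon>0$ may change from line to line. They depend only on the graph, the areas, $L$ and $\delta$. We write $(N)_m=N(N-1)\cdots(N-m+1)$.

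\subsection{Preliminary results}

\subsubsection{Characters}
For a partition $\lambda$ of $N$, let $V_\lambda$ be the real irreducible representation, $d_\lambda$ its dimension and $\chi_\lambda$ its character. Then $f_F=\sum_\lambda\hat\nu_F(\lambda)d_\lambda\chi_\lambda$, where $\hat\nu_F(\lambda)\in[-1,1]$ is the mean of $\chi_\lambda/d_\lambda$ under $\nu_F$. The \emph{depth} of $\lambda$ is $k(\lambda)=N-\max(\lambda_1,\lambda'_1)$. At most $2p(k)$ partitions have depth $k$.

Roichman \cite{Roi} proved that there are constants $b>0$ and $q_0<1$ such that, if $N>4$ and $\sigma$ moves $s$ points, then $|\chi_\lambda(\sigma)|/d_\lambda\le\max(\lambda_1/N,\lambda_1'/N,q_0)^{bs}$. After changing $b$, this gives
\begin{equation}\label{eq:roi}
|\chi_\lambda(\sigma)|/d_\lambda\le e^{-bsk(\lambda)/N}.
\end{equation}
We also have
\begin{equation}\label{eq:dim}
d_\lambda\ge2^{k(\lambda)/2-1}.
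\end{equation}
Indeed, filling the antidiagonals one after the other, each in any order, shows that $d_\lambda\geq2^{N-a}$, where $a$ is the maximum of $i+j-1$ over the boxes $(i,j)$. Either $a=\max(\lambda_1,\lambda_1')$, or the maximum is attained with $i,j\ge2$, and then $a\le ij/2+1\le N/2+1$.

The sum $\mathrm{ct}(\lambda)$ of the contents of $\lambda$ is at most $N(\lambda_1-1)/2$. Hence, for a diffusive face,
\begin{equation}\label{eq:heat}
\hat\nu_F(\lambda)=\exp\Big(-|F|\,\frac{\binom N2-\mathrm{ct}(\lambda)}{N-1}\Big)\le e^{-|F|(N-\lambda_1)/2}.
\end{equation}

For a partition $\mu$ of $k\le N/2$, let $\mu[N]=(N-k,\mu_1,\mu_2,\dots)$. The character $\chi_{\mu[N]}$ is a polynomial $X_\mu$ in $c_1,c_2,\dots$ which does not depend on $N$. If $\mathsf s_\mu(u)$ is the Schur function written in the power sums $u_1,u_2,\dots$, then \cite[I.7, Example 14]{Mac}
\begin{equation}\label{eq:gen}
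\sum_\mu X_\mu\,\mathsf s_\mu(u)=\prod_{j\ge1}(1+u_j)^{c_j}e^{-u_j/j}.
\end{equation}
The dimension of $\mu[N]$ is the polynomial
\begin{equation}\label{eq:hook}
\Delta_\mu(N)=X_\mu(N,0,\dots)=\frac{d_\mu}{k!}\prod_{i=1}^k(N-k-\mu_i+i).
\end{equation}

\subsubsection{Integrals of characters}\label{sec:int}
Let $\Sigma'$ be a connected unramified cover of $\Sigma$, possibly $\Sigma$ itself. Suppose that the loops are drawn in a finite subcomplex $M$ of $\Sigma'$. For $B\subset\{1,\dots,n\}$ and a labelling $\boldsymbol\lambda=(\lambda_F)$ of the faces of $M$ by partitions of $N$, set
\[
I_B(\boldsymbol\lambda)=\E^0\Big[\prod_{i\in B}\Tr h_{\ell_i}\prod_{F\subset M}d_{\lambda_F}\chi_{\lambda_F}(h_{\partial F})\Big].
\]
When an edge carries fewer than two sides in $M$, we give the missing sides the trivial label $(N)$.

\begin{lemma}\label{lem:spin}
If $I_B(\boldsymbol\lambda)\ne0$ and the loops traverse an edge $m$ times, then the labels of its two sides differ by moving at most $m$ boxes. If $M=\Sigma$ is closed, there is an integer $C_0$, depending only on $\G$ and $L$, such that for every face $F$
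\[
|I_B(\boldsymbol\lambda)|\le N^{C_0}d_{\lambda_F}^{\chi(\Sigma)}.
\]
In that case $I_\emptyset(\boldsymbol\lambda)$ equals $d_\lambda^{\chi(\Sigma)}$ if all labels are equal to $\lambda$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Take the representations orthogonal and expand all traces in matrix entries. Let $e$ be an edge whose sides have labels $\lambda$ and $\eta$. Integrating over $h_e$ produces the projection $\sum_\tau\tau\otimes\tau$, where $\tau$ runs over an orthonormal basis of the invariants of $V_\lambda\otimes V_\eta\otimes(\mathbb R^N)^{\otimes m}$. One copy of $\tau$ sits at each end of $e$.

An invariant is an intertwiner $V_\lambda\to V_\eta\otimes(\mathbb R^N)^{\otimes m}$. Tensoring with $\mathbb R^N$ is restriction to $\Sy(N-1)$ followed by induction, which gives the first assertion. Compare dimensions, also with $\lambda$ and $\eta$ exchanged. The basis has at most $N^m$ elements, and $N^{-m}\le d_\lambda/d_\eta\le N^m$ if it is not empty. By Schur's lemma $\tau^*\tau=d_\lambda^{-1}\mathrm{Id}$. So, once its $m$ indices in $\{1,\dots,N\}$ are fixed, $\tau$ is a matrix of operator norm at most $d_\lambda^{-1/2}$.

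Let $M=\Sigma$ be closed. All the dimensions are within a factor $N^L$ of $d=d_{\lambda_F}$. Fix the tensors $\tau$ and the indices along the loops, for which there are at most $N^{2L}$ choices. A vertex of degree $a$ then contributes the trace of a product of $a$ such matrices, which is at most $N^Cd^{1-a/2}$. Each face contributes a factor at most $N^Ld$. The product is at most $N^Cd^{\#\mathsf V-\#\mathsf E+\#\mathsf F}$. When $B=\emptyset$, the only invariant is $\tau=d^{-1/2}\mathrm{Id}$ and the computation is exact.
\end{proof}

Suppose that $\Sigma'$ is not closed. The \emph{hull} of the loops consists of the loops and of the faces from which no dual path can exit through the boundary, or go to infinity, without crossing an edge of the loops. It is finite. Let $M$ contain it. By Lemma \ref{lem:spin},
\begin{equation}\label{eq:hull}
I_B(\boldsymbol\lambda)\neq0\ \Longrightarrow\ \lambda_F=(N)\text{ outside the hull, and }N-(\lambda_F)_1\le L\text{ inside it.}
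\end{equation}
Thus the moments of the traces do not depend on $M$. With no loops, we see that the denominator in \eqref{eq:lattice} is $1$ and that the classes of the $h_{\partial F}$ are independent, with laws $\nu_F$.

\subsubsection{A formal deformation}
We now freeze the numbers $x_{F,j}$ and regard $z=1/N$ as a free variable. For a partition $\mu$ of $k$, set
\[
g_F(\mu)=X_\mu\Big(Nx_{F,1},\frac{Nx_{F,2}}2,\dots\Big)\quad\text{or}\quad g_F(\mu)=\Delta_\mu(N)\exp\Big(-|F|\,\frac{kN-\binom k2-\mathrm{ct}(\mu)}{N-1}\Big),
\]
according to whether $F$ is rigid or diffusive. At the actual value of $N$, if $N\ge2k$, we have $g_F(\mu)=\Delta_\mu(N)\hat\nu_F(\mu[N])$. Define the formal series
\begin{gather}
G_F(u)=\sum_\mu g_F(\mu)\mathsf s_\mu(u),\qquad f_F^q=\sum_\mu q^{|\mu|}g_F(\mu)X_\mu,\notag\\
A_B(q)=\E^0\Big[\prod_{i\in B}\Tr h_{\ell_i}\prod_{F\subset M}f^q_F(h_{\partial F})\Big]=\sum_ka_{B,k}\,q^k,\notag\\
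\kappa(q)=\sum_{\pi}(-1)^{\#\pi-1}(\#\pi-1)!\prod_{B\in\pi}\frac{A_B(q)}{A_\emptyset(q)}=\sum_k\kappa_k\,q^k,\label{eq:formal}
\end{gather}
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. Identities between such series are understood coefficient by coefficient, for $N$ large. If $\Sigma'$ is not closed, \eqref{eq:hull} shows that $\kappa(q)$ does not depend on $M$. It is then a polynomial in $q$, of degree at most $nL$ times the number of faces of the hull, and $\kappa(1)$ is the true cumulant.

\begin{lemma}\label{lem:face}
The coefficients of $z\log G_F(u)$ are holomorphic at $z=0$. For a rigid face they are affine functions of $z$ and of the $x_{F,j}$.
\end{lemma}

\begin{proof}
For a rigid face, \eqref{eq:gen} gives $z\log G_F=\sum_j\big(x_{F,j}\log(1+u_j)-zu_j\big)/j$. For a diffusive face of area $t$, write $\partial_j=\partial/\partial u_j$ and consider
\[
\mathcal D=\sum_jju_j\partial_j,\qquad\mathcal J=\frac12\sum_{i,j}\big((i+j)u_iu_j\partial_{i+j}+iju_{i+j}\partial_i\partial_j\big).
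\]
The function $\mathsf s_\mu$ is an eigenvector of both, with eigenvalues $|\mu|$ and $\mathrm{ct}(\mu)$ \cite{Gou}. Hence $(N-1)\partial_tG_F=\big(-N\mathcal D+\frac12(\mathcal D^2-\mathcal D)+\mathcal J\big)G_F$, and $g=z\log G_F$ satisfies
\[
(1-z)\partial_tg=-\mathcal Dg+z\Big(\frac{\mathcal D^2-\mathcal D}2+\mathcal J\Big)g+\frac12(\mathcal Dg)^2+\frac12\sum_{i,j}iju_{i+j}\,\partial_ig\,\partial_jg .
\]
At $t=0$, $g=\log(1+u_1)-z\sum_ju_j/j$. Give $u_j$ the degree $j$. Since $g$ has no constant term, its part of degree $k$ solves a finite linear differential system, holomorphic in $z$ near $0$, whose source is a polynomial in the parts of lower degree. We conclude by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:fall}
There are rational functions $b_r(N)=O(N^{1-2r})$ such that, with sums over the set partitions of $\{1,\dots,m\}$,
\[
(N)_m=\sum_\pi\prod_{\beta\in\pi}(-1)^{\#\beta-1}(\#\beta-1)!\,N,\qquad\frac1{(N)_m}=\sum_\pi\prod_{\beta\in\pi}b_{\#\beta}(N).
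\]
\end{lemma}

\begin{proof}
The first identity is $(1+v)^N=e^{N\log(1+v)}$. For the second, let $y=\sum_mv^m/(m!(N)_m)$ and define $b_r$ by $\log y=\sum_rb_rv^r/r!$. We have $Ny'-vy''=y$. So the coefficients $w_r=b_{r+1}/r!$ of $y'/y$ satisfy $w_0=1/N$ and $(N-r)w_r=\sum_{i+j=r-1}w_iw_j$. By induction $w_r=O(N^{-2r-1})$.
\end{proof}

\subsection{Expansion in connected diagrams}

\begin{definition}
A partial covering of $\Sigma'$ is a finite two-dimensional complex $Q$, with a map to $\Sigma'$ sending cells onto cells of the same dimension, such that:
\begin{enumerate}
\item the map is locally injective on the $1$-skeleton;
\item each face of $Q$ is attached along a lift of some $(\partial F)^j$ and covers $F$ with degree $j$, branching only at the centre;
\item each edge of $Q$ carries at most one side above each side of its image.
\end{enumerate}
A diagram $D$ for the loops $(\ell_i)_{i\in B}$ is a partial covering with the following data: a closed lift of each $\ell_i$; a numbering of the faces; on the boundary of each face, a starting point above that of $\partial F$; and a partition of the cells into blocks, each block lying above a single cell. We require that the $1$-skeleton be the union of the lifted loops and of the boundaries of the faces.
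\end{definition}

Diagrams are considered up to isomorphism. The \emph{degree} of a diagram is the sum of the degrees of its faces. There are finitely many diagrams of each degree above $M$.

Let $|D|$ be the space obtained from $Q$ by attaching, for each block, a cone over the centres of its cells. The map to $\Sigma'$ extends to $|D|$ by collapsing each cone. We call $D$ connected if $|D|$ is, and we put $\chi(D)=\chi(|D|)$. A block of $r$ vertices or faces contributes $1$ to $\chi(D)$, and a block of $r$ edges contributes $1-2r$.

Let $u^q=(-q,-q^2,\dots)$. Give the weight $(-1)^{r-1}(r-1)!N$ to a block of $r$ vertices, the weight $b_r(N)$ to a block of $r$ edges, and the weight
\[
q^{j_1+\dots+j_r}(\partial_{j_1}\cdots\partial_{j_r}\log G_F)(u^q)
\]
to a block of faces of degrees $j_1,\dots,j_r$ above $F$. The weight $w(D)$ is the product of the weights of the blocks, divided by the factorial of the number of faces. It is divisible by $q$ to the power of the degree of $D$. By Lemmas \ref{lem:face} and \ref{lem:fall},
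\begin{equation}\label{eq:order}
\text{each coefficient of }N^{-\chi(D)}w(D)\text{ is holomorphic at }z=0\text{ and polynomial in }x.
\end{equation}

\begin{proposition}\label{prop:diag}
The series $\kappa(q)$ is the sum of $w(D)$ over the connected diagrams for $\ell_1,\dots,\ell_n$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the linear form on polynomials in $u$ such that $\Lambda(\mathsf s_\mu)=g_F(\mu)$. Cauchy's identity gives $\Lambda(\exp\sum_jv_ju_j/j)=G_F(v)$, and \eqref{eq:gen} gives $f_F^q=\Lambda\big(\prod_j(1+q^ju_j)^{c_j}e^{-q^ju_j/j}\big)$. Expanding the binomials, we get
\[
f^q_F(\sigma)=\sum_{r\ge0}\frac1{r!}\sum_{j_1,\dots,j_r}q^{j_1+\dots+j_r}(\partial_{j_1}\cdots\partial_{j_r}G_F)(u^q)\;\mathsf n_{j_1,\dots,j_r}(\sigma),
\]
where $\mathsf n_{j_1,\dots,j_r}(\sigma)$ counts the $r$-tuples of points lying in distinct cycles of $\sigma$, of lengths $j_1,\dots,j_r$.

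The permutations $h_e$ define an $N$-sheeted covering $R$ of the $1$-skeleton of $M$. The number $\Tr h_{\ell_i}$ counts the closed lifts of $\ell_i$ to $R$. The number $\mathsf n_{j_1,\dots,j_r}(h_{\partial F})$ counts the families of closed lifts of $(\partial F)^{j_1},\dots,(\partial F)^{j_r}$ which never use an edge of $R$ twice above the same side. A choice of all these lifts is thus the same as a diagram without its blocks, together with an embedding of its $1$-skeleton in $R$ over $M$. If the diagram has $n_v$ vertices above $v$ and $n_e$ edges above $e$, the mean number of embeddings is
\begin{equation}\label{eq:emb}
\prod_v(N)_{n_v}\Big/\prod_e(N)_{n_e}.
\end{equation}
Expand these factors by Lemma \ref{lem:fall}, and expand $(\partial_{j_1}\cdots\partial_{j_r}G_F)/G_F$ as the sum, over set partitions, of products of derivatives of $\log G_F$. We obtain
\[
A_B(q)=\prod_{F\subset M}G_F(u^q)\sum_Dw(D),
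\]
where $D$ runs over all diagrams above $M$ for $(\ell_i)_{i\in B}$.

A disjoint union of diagrams is a diagram, and the weights of the blocks multiply. By the exponential formula, dividing by $A_\emptyset$ removes the prefactor and the components without loops. Hence $A_B/A_\emptyset$ is the sum, over the partitions of $B$, of the products of the corresponding connected sums. Formula \eqref{eq:formal} is the M\"obius inversion of this relation. Finally, the connected diagrams of bounded degree stay at a bounded distance from $\ell_1$. So for each coefficient we can take $M$ large enough to contain all of them.
\end{proof}

\begin{lemma}\label{lem:top}
Assume (a), (b) or (c). A connected diagram satisfies $\chi(D)\le1$, with equality only if $|D|$ is contractible. In case (b), if $\chi(D)=0$ then $|D|$ is homotopy equivalent to a circle.
\end{lemma}

\begin{proof}
Take a component of $Q$. As long as some edge carries exactly one side, remove this edge and the adjacent face. This preserves the homotopy type. If no face remains, we have a graph.

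Otherwise every edge carries zero or two sides. Consider a corner of a face at a vertex $w$ above $v$. Its two edges carry two sides each, so by condition (3) the neighbouring corners at $v$ also lift at $w$. Turning around $v$, we see that $v$ is interior and that all its corners and half-edges lift at $w$. They lift uniquely, by (1) and (3). Every neighbour of $w$ then has a corner too. By connectedness, the complex is a closed surface which is a ramified covering of $\Sigma$. This is impossible in case (a). By the Riemann--Hurwitz formula, its Euler characteristic is negative in case (b) and non-positive in case (c).

Thus $|D|$ is homotopy equivalent to a wedge of $a$ circles and of such surfaces $Q_i$, and $\chi(D)=1-a-\sum_i(1-\chi(Q_i))$. Both assertions follow.
\end{proof}

\subsection{Summation on a closed surface}

\begin{proposition}\label{prop:sum}
Assume (b) or (c), and let $M=\Sigma$. There are radii $r_k=\varepsilon(k+1)^{-4}$ such that $\kappa_k$ extends holomorphically to $0<|z|\le r_k$, with $|\kappa_k(z)|\le C|z|^{-C}e^{-\varepsilon k}$. Moreover, with $K=\lfloor N^{1/5}\rfloor$,
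\[
\kappa^\Sigma(\Tr h_{\ell_1},\dots,\Tr h_{\ell_n})=\sum_{k\le K}\kappa_k(1/N)+O(e^{-\varepsilon K}).
\]
\end{proposition}

\begin{proof}
In case (b), let $F_0$ be any face. Put $\hat g_F(\mu)=g_F(\mu)/\Delta_\mu(N)$. For $\boldsymbol\mu=(\mu_F)$ with $\sum_F|\mu_F|=k$, put $J_{\boldsymbol\mu}=I_B(\boldsymbol\mu[N])\Delta_{\mu_{F_0}}^{-\chi(\Sigma)}$. Then
\begin{equation}\label{eq:abk}
a_{B,k}=\sum_{\boldsymbol\mu}J_{\boldsymbol\mu}\,\Delta_{\mu_{F_0}}^{\chi(\Sigma)}\prod_F\hat g_F(\mu_F).
\end{equation}

\emph{Step 1: the factor $J_{\boldsymbol\mu}$.} Let $m=L+2k$. Each $X_\mu$ is a linear combination of the functions $\mathsf n_{j_1,\dots,j_r}$ with $\sum j_i\le|\mu|$. By \eqref{eq:emb}, $(N)_m^{\#\mathsf E}J_{\boldsymbol\mu}$ is therefore a polynomial in $N$ for $N\ge m$. Set
\[
P_0(z)=\prod_{i<m}(1-iz)^{\#\mathsf E},\qquad P_1(z)=z^{C_0}P_0(z)J_{\boldsymbol\mu}.
\]
Then $P_1$ is a Laurent polynomial of degree at most $d=C_0+m\#\mathsf E$. By Lemma \ref{lem:spin}, $|P_1(1/N)|\le1$ for all integers $N\ge m$, so $P_1$ is a polynomial.

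Let $S$ be the maximum of $|P_1|$ on $[0,1/(4d^2)]$. Markov's inequality gives $|P_1'|\le8d^4S$ on this interval. Every point of the interval is within $1/(16d^4)$ of some $1/N$ with $N\geq4d^2$. Hence $S\le1+S/2$, that is, $S\le2$. Iterating Markov's inequality, we get $|P_1^{(i)}(0)|\le2(8d^4)^i$. On the complex disk $|z|\le1/(8d^4)$ we thus have $|P_1|\le2e$, and also $|P_0|\ge1/2$. Therefore $|J_{\boldsymbol\mu}|\le4e|z|^{-C_0}$ for $0<|z|\le r_k$.

\emph{Step 2: the other factors.} Let $\mu$ be a partition of $l$ and let $|z|\le r_l$. By \eqref{eq:hook},
\begin{equation}\label{eq:delta}
|\Delta_\mu|^{-1}\le2\,l!\,|z|^l/d_\mu\le2e^{-l}.
\end{equation}
Let $y_F=e^{-|F|}$ for a diffusive face and $y_F=x_{F,1}$ for a rigid one, and let $\bar y_F=\max(y_F,1/2)$. We claim that $\hat g_F(\mu)$ is holomorphic for $|z|\le r_l$, equals $y_F^l$ at $z=0$, and is bounded by $C\bar y_F^{\,l}$.

For a diffusive face this is clear, since $|\mathrm{ct}(\mu)|\le l^2$. For a rigid face, \eqref{eq:gen} gives $X_\mu=\frac1{l!}\sum_{\sigma\in\Sy(l)}\chi_\mu(\sigma)\psi_\sigma$ where, if $\sigma$ has $a_j$ cycles of length $j$,
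\[
\psi_\sigma=\prod_j\sum_{i=0}^{a_j}\binom{a_j}i(-1)^{a_j-i}j^i(c_j)_i .
\]
For $c_j=x_{F,j}/(jz)$, we get $|\psi_\sigma|\le\prod_j(x_{F,j}/|z|+l+1)^{a_j}$. If $\sigma$ has $l-r$ cycles, it has at least $l-2r$ fixed points, so $|\psi_\sigma|\le C|z|^{-l}\bar y_F^{\,l}(4|z|)^r$. The sum of $(4|z|)^r$ over $\Sy(l)$ is $\prod_{i<l}(1+4i|z|)\le C$. Together with \eqref{eq:delta}, this gives the bound. At $z=0$ only the identity contributes to $\hat g_F(\mu)$, which proves the claim.

The sum \eqref{eq:abk} has at most $e^{C\sqrt k}$ terms. By Lemma \ref{lem:spin}, the non-zero ones satisfy $|\mu_{F_0}|\ge k/\#\mathsf F-L$. We use \eqref{eq:delta} in case (b), and the fact that $\bar y_{F_0}$ is bounded away from $1$ in case (c). For $B=\emptyset$, we also use $J_{\boldsymbol\mu}\in\{0,1\}$. This gives
\begin{equation}\label{eq:abound}
|a_{B,k}(z)|\le C|z|^{-C_0}e^{-\varepsilon k},\qquad|a_{\emptyset,k}(z)|\le Ce^{-\varepsilon k}\qquad(0<|z|\le r_k).
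\end{equation}

\emph{Step 3: division by $A_\emptyset$.} At $z=0$, the series $A_\emptyset(q)$ equals $1$ in case (b). In case (c) it equals $\prod_{j\geq1}(1-(yq^{\#\mathsf F})^j)^{-1}$, where $y=\prod_Fy_F\le y_{F_0}$. Choose $q_1>1$ close to $1$. In both cases, this function is bounded away from zero on $|q|\le q_1$.

Let $A^{k}_B$ be the truncation of $A_B$ at degree $k$. By \eqref{eq:abound} and Schwarz's lemma, $|a_{\emptyset,i}(z)-a_{\emptyset,i}(0)|\le Ce^{-\varepsilon i}|z|/r_i$. So for $|z|\le r_k$ and $|q|\le q_1$, the function $A^k_\emptyset$ differs from the one above by $O(|z|+e^{-\varepsilon k})$. It is therefore bounded away from zero once $k\geq k_1$, for a constant $k_1$.

Let $\kappa^{k}(q)$ be given by \eqref{eq:formal} with $A_B^k$ in place of $A_B$. For $k\ge k_1$ and $0<|z|\le r_k$, it is holomorphic in $|q|\le q_1$ and bounded by $C|z|^{-C}$. Its Taylor coefficients up to order $k$ are $\kappa_0,\dots,\kappa_k$. Cauchy's estimates give the stated bound on $\kappa_k$, the case $k<k_1$ being covered by shrinking the radii. They also give
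\[
\kappa^K(1)=\sum_{k\le K}\kappa_k(1/N)+O(N^Cq_1^{-K})
\]
at $z=1/N$, since $1/N\le r_K$ for large $N$.

\emph{Step 4: the true measure.} For $X=\prod_{i\in B}\Tr h_{\ell_i}$, the numerator of \eqref{eq:lattice} is $\sum_{\boldsymbol\lambda}I_B(\boldsymbol\lambda)\prod_F\hat\nu_F(\lambda_F)$. At most $e^{C\sqrt{k+1}}$ labellings have total depth $k$, and those which contribute satisfy $k(\lambda_{F_0})\ge k/\#\mathsf F-L$. By Lemma \ref{lem:spin}, with \eqref{eq:dim} in case (b) and \eqref{eq:roi} or \eqref{eq:heat} in case (c), the total depths $k>K$ contribute $O(N^Ce^{-\varepsilon K})$.

In each remaining non-zero term, either all labels have a first row of length at least $N-K$, or all have such a first column. The first family contributes $A_B^K(1)$. If some face is diffusive, the second family contributes $O(e^{-\varepsilon N})$ by \eqref{eq:heat}. If all faces are rigid, it contributes $A_B^K(1)$ again. Indeed, conjugating all labels changes neither $I_B$, because each edge carries two sides, nor $\prod_F\hat\nu_F$, by the assumption on signs. In all cases the moment $\E[X]$ equals $A^K_B(1)/A^K_\emptyset(1)+O(e^{-\varepsilon K})$, and Step 3 finishes the proof.
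\end{proof}

We will use this proposition through the maximum principle. For any integer $a$, if $\kappa_k(1/N)=O(N^{-a})$ for fixed $k$ and $x$, then $z^{-a}\kappa_k$ has no pole at $0$, and
\begin{equation}\label{eq:max}
|z^{-a}\kappa_k(z)|\le Cr_k^{-C-a}e^{-\varepsilon k}\qquad(|z|\le r_k).
\end{equation}
This bound is summable in $k$ and uniform in $x$.

\subsection{Proofs of Theorems \ref{th:images} and \ref{th:fluct}}

\begin{proof}[Proof of Theorem \ref{th:images}]
If all the loops are contractible, let $\tilde\kappa(q)=\sum_k\tilde\kappa_kq^k$ be the sum over $\gamma_2,\dots,\gamma_n$ of the series \eqref{eq:formal} for the loops $\tilde\ell_1,\gamma_2\tilde\ell_2,\dots,\gamma_n\tilde\ell_n$ in $\widetilde\Sigma$. Otherwise let $\tilde\kappa=0$.

In $\widetilde\Sigma$, each face of the hull is enclosed by a simple cycle made of edges of the loops. Up to deck transformations, there are finitely many cycles of length at most $L$. So the hulls have a bounded number of faces, and all these series are polynomials of degree at most a constant $K_0$. A connected diagram of degree at most $K_0$ keeps the loops within a bounded distance of each other. By Proposition \ref{prop:diag}, only finitely many $(\gamma_i)$ contribute, and $\tilde\kappa(1)$ is the sum in the theorem.

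Let $D$ be a connected diagram above $\Sigma$ with $\chi(D)=1$. By Lemma \ref{lem:top}, $|D|$ is contractible. Hence all the loops are contractible, and $|D|\to\Sigma$ has a unique lift to $\widetilde\Sigma$ which sends the first loop to $\tilde\ell_1$. It sends the $i$-th loop to $\gamma_i\tilde\ell_i$ for a unique $\gamma_i$. Since the cones are collapsed, each block lies above a single cell of $\widetilde\Sigma$, and we obtain a diagram above $\widetilde\Sigma$. Conversely, a diagram above $\widetilde\Sigma$ is a diagram above $\Sigma$. This bijection preserves weights. All other connected diagrams have $\chi(D)\le0$, so by \eqref{eq:order}
\[
\kappa_k-\tilde\kappa_k=O(1)\quad\text{for each }k,\text{ uniformly in }x.
\]
In case (a), $\kappa(q)$ is a polynomial of bounded degree and we are done. In cases (b) and (c), we have $\kappa_k=O(1)$ for each $k>K_0$. By \eqref{eq:max} with $a=0$, these terms contribute $O(1)$ to the sum in Proposition \ref{prop:sum}.
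\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fluct}]
(1) By \eqref{eq:order} and Lemma \ref{lem:top}, $z\tilde\kappa(1)$ is holomorphic at $z=0$ and polynomial in $x$. Let $\Psi_{\ell_1,\dots,\ell_n}(x)$ be its value at $z=0$. The estimate follows from Theorem \ref{th:images}. The cumulants of order $n\ge3$ of the variables $N^{-1/2}\Tr h_\ell$ tend to zero, which gives the Gaussian limit.

(2) For $n=1$ and $\ell$ contractible, $\tilde\kappa(1)/N$ is the mean of the planar Wilson loop of $\tilde\ell$. Hence $\Psi_\ell=\Phi(\ell)$. For every $n$, each $z\kappa_k$ is holomorphic at $0$, which gives the expansion in case (a). In the other cases, apply \eqref{eq:max} with $a=-1$. The Taylor coefficients and remainders of $z\kappa_k$ of any fixed order are bounded by a power of $k+1$ times $e^{-\varepsilon k}$, so they can be summed over $k$.

(3) Let each $\ell_i$ be a positive power of one of the geodesics, with $\ell_1$ a power of $\alpha$. Let $\Sigma_\alpha$ be the cover associated with the maximal cyclic subgroup $\langle\alpha\rangle$. It is an open annulus or M\"obius band. Its only primitive closed geodesic, up to orientation, is a simple lift $\hat\alpha$ of $\alpha$.

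No connected diagram has $\chi(D)=1$. If $\chi(D)=0$, the image of $\pi_1(|D|)$ is cyclic by Lemma \ref{lem:top}. It contains $\ell_1$, so it lies in $\langle\alpha\rangle$. Thus $D$ has a unique lift to $\Sigma_\alpha$ which sends $\ell_1$ to a power of $\hat\alpha$. The other loops lift to closed geodesics, which must run along $\hat\alpha$. So they are all powers of $\alpha$. Their lifts are the corresponding powers of $\hat\alpha$, because the unit tangent vectors of $\hat\alpha$ project injectively.

If the $\ell_i$ are not all powers of $\alpha$, we conclude that $\kappa_k=O(1/N)$ for every $k$. If they are, $\kappa_k$ agrees up to $O(1/N)$ with the same coefficient in $\Sigma_\alpha$. There the hull has no face, so the series is constant in $q$, and $h_{\hat\alpha}$ is a uniform permutation. By \eqref{eq:max} with $a=1$, the cumulants of the $\Tr h_{\alpha_i}^m$ agree up to $O(1/N)$ with those of independent uniform permutations. The cycle counts are linear combinations of these traces, and the method of moments concludes.
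\end{proof}

\section{Large $N$ limit of random ramified coverings}\label{sec:cov}

We now prove Theorem \ref{th:master}. Put $\rho_\lambda=\chi_\lambda(\CN)/d_\lambda$ and, when $\Sigma$ is closed,
\[
Z(u)=\sum_\lambda d_\lambda^{\chi(\Sigma)}e^{-u\theta(1-\rho_\lambda)}\ge1 .
\]
Let $\langle\cdot\rangle$ be the average over $\lambda$ with weights given by the terms of $Z(T)$. By Lemma \ref{lem:spin}, the denominator of \eqref{eq:lattice} is $\sum_\lambda d_\lambda^{\chi(\Sigma)}\prod_F\hat\nu_F(\lambda)$. Separating the numbers of jumps, we find
\[
\Pb(\#Y=m)=\frac{e^{-T\theta}(T\theta)^m}{Z(T)\,m!}\sum_\lambda d_\lambda^{\chi(\Sigma)}\rho_\lambda^m,\qquad\E[\#Y]=T\theta\langle\rho_\lambda\rangle .
\]
Given $\#Y$, the points of $Y$ are independent and uniform. The monodromy around a disk $D$ moves at most $s_N\#(Y\cap D)$ points, so
\begin{equation}\label{eq:area}
\E[1-W^N_{\partial D}]\le|D|\langle\rho_\lambda\rangle\le|D| .
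\end{equation}
When $\Sigma$ has a boundary, $Y$ has law $\mathcal P$ and the bound $|D|$ holds as well.

\subsection{Reduction to graphs}
We use L\'evy's extension theorem \cite[Theorem 3.3.1]{Levy1}, uniformly in $N$ as in \cite{CDG}. Let $(\Gamma,\mathsf d)$ be a complete metric group in which translations and inversion are isometries. Let $H$ be a multiplicative $\Gamma$-valued function on piecewise geodesic paths, such that $\mathsf d(1,H(l))\le C\sqrt{|D|}$ whenever $l$ is a simple loop bounding a disk $D$. The theorem states that $H$ extends to rectifiable paths, continuously for the convergence with fixed endpoints.

Take for $\Gamma$ the group of sequences $(\sigma_N)$ of $\Sy(N)$-valued random variables, with the distance $\sup_N\E[1-\frac1N\Tr(\sigma_N^{-1}\sigma_N')]$. Label each fibre of the covering by transport along a fixed path from the base point, and let $H$ be the sequence of monodromies. The hypothesis follows from \eqref{eq:area}. The extension is still the monodromy, since uniformly close paths with the same endpoints are homotopic in $\Sigma\setminus Y$.

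So if piecewise geodesic loops $\ell_m$ converge to $\ell$ with fixed endpoints, then $\sup_N\E|W^N_{\ell_m}-W^N_\ell|\to0$. The loops $\ell_m$ are eventually homotopic to $\ell$, and $\phi$ is continuous. It is therefore enough to treat a piecewise geodesic loop. Such a loop can be drawn in a graph with arbitrarily small faces.

\subsection{Concentration of the faces}
The comparison with the planar measure through partition functions is an idea of \cite{DL1}.

\begin{lemma}\label{lem:conc}
In case (1) of Theorem \ref{th:master}, and in case (2) if $\omega_N\to0$, every subsequence has a further subsequence along which the following holds. For every face $F$ of small enough area and every $j$, $jc_j(h_{\partial F})/N\to m_j(|F|)$ in probability.

In case (2), $\Pb(Y=\emptyset)$ does not tend to $0$ if $\omega_N$ does not, and it tends to $1$ if $\omega_N\to\infty$.
\end{lemma}

\begin{proof}
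Let $t=|F|<T$. If $\Sigma$ has a boundary, $h_{\partial F}$ has the law of $S^N_t$ and there is nothing to prove. Otherwise, its density with respect to this law is
\begin{equation}\label{eq:dens}
\sigma\mapsto\frac1{Z(T)}\sum_\lambda d_\lambda^{\chi(\Sigma)}e^{-(T-t)\theta(1-\rho_\lambda)}\frac{\chi_\lambda(\sigma)}{d_\lambda}\le Z(T-t).
\end{equation}
If $\chi(\Sigma)<0$, this is bounded by \eqref{eq:dim}, which suffices.

Let $\chi(\Sigma)=0$. We may assume that $\theta/\sqrt N\to\beta\in[0,\infty]$. By \eqref{eq:roi} and concavity,
\begin{equation}\label{eq:gap}
\theta(1-\rho_\lambda)\ge(1-e^{-b})\min(k(\lambda),\theta).
\end{equation}
If $\beta=\infty$, then $\omega_N\to0$. Also $\theta/\sqrt k\to\infty$ uniformly in $k\le N$, so $Z(T-t)$ is bounded by \eqref{eq:gap}, and we are done.

Now let $\beta<\infty$, and set
\[
Z^*(u)=\sum_\lambda\big|e^{-u\theta(1-\rho_\lambda)}-e^{-u\theta}\big|,\qquad\text{so that}\quad Z(u)\le p(N)e^{-u\theta}+Z^*(u).
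\]
Fix $\eta>0$. If $k(\lambda)>\eta N$, then $|\rho_\lambda|\le e^{-b\eta N/\theta}$. For $u\le T$, the corresponding term of $Z^*(u)$ is then at most $e^{-u\theta-\varepsilon\sqrt N}$, where $\varepsilon$ depends on $\eta$ and $\beta$.

If $\beta=0$, take $\eta=1/4$. There are at most $e^{(c_0/2+o(1))\sqrt N}$ other terms, each at most $1$, while $\omega_N=e^{(c_0+o(1))\sqrt N}$. So $\omega_N\to\infty$ and $Z^*(T)=o(\omega_N)$.

If $\beta>0$, then $\theta\ge\frac\beta2\sqrt{k/\eta}$ for $k\le\eta N$. Given $u_0>0$, choose $\eta$ small. By \eqref{eq:gap}, the terms of depth at most $\eta N$ then have a bounded sum for $u\ge u_0$. Thus, with constants depending on $u_0$ and $\beta$,
\begin{equation}\label{eq:zstar}
Z^*(u)\le C+\omega_Ne^{(T-u)\theta-\varepsilon\sqrt N}\qquad(u_0\le u\le T).
\end{equation}
For all $\beta<\infty$, we get $\Pb(Y=\emptyset)=\omega_N/Z(T)\ge\omega_N/(C+(1+o(1))\omega_N)$. This proves the second part.

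Finally, suppose that $0<\beta<\infty$ and $\omega_N\to0$. By \eqref{eq:zstar} with $u_0=T/2$, $Z^*(T-t)$ is bounded when $t$ is small enough. Restricting to the event $Y\not\subset F$ subtracts $e^{-(T-t)\theta}$ from each exponential in \eqref{eq:dens}. So on this event the density is at most $Z^*(T-t)$. The complementary event is negligible: by \eqref{eq:zstar} with $u_0=t$,
\[
\Pb(Y\subset F)=e^{-(T-t)\theta}Z(t)/Z(T)\le Ce^{-(T-t)\theta}+2\omega_N\to0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:master}}
Consider case (1), or case (2) with $\omega_N\to0$. Work along a subsequence given by Lemma \ref{lem:conc}, and draw $\ell$ in a graph with small faces. Conditionally on the classes of the $h_{\partial F}$, we have a lattice measure with rigid faces. It satisfies (a), (b) or (c) with probability tending to one, because $m_1(t)<1$. By Theorem \ref{th:fluct}, the conditional mean of $W^N_\ell$ is $\Psi_\ell(x)+O(1/N)$ and its conditional variance is $O(1/N)$. Hence $W^N_\ell$ converges in probability to the value of $\Psi_\ell$ at $x_{F,j}=m_j(|F|)$.

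This value is $0$ if $\ell$ is not contractible. Otherwise, $\Psi_\ell$ is obtained from the analogous polynomial for the hull of $\tilde\ell$ by giving each face the variables of its projection. The same conditioning, applied to the planar measure on this hull, identifies the value with $\phi(\tilde\ell)$.

In case (2), if $\omega_N\not\to0$, then $\Pb(Y=\emptyset)\not\to0$. On this event $W^N_{\partial D}=1$ for a disk $D$, whereas $\Phi(\partial D)=e^{-|D|}$. With Lemma \ref{lem:conc}, this proves (1) and (2).

For (3), we first show that $\langle\rho_\lambda\rangle\to0$. Let $m=\max(\lambda_1,\lambda_1')$. We have $d_\lambda\le2^N\sqrt{(N-m)!}$, while the largest dimension is at least $\sqrt{N!/p(N)}$. Since $\chi(\Sigma)\ge1$ and $0\le\theta(1-\rho_\lambda)\le N$, the partitions with $m\ge\eta N$ have vanishing total weight, for each $\eta>0$. For the others we use the bound of F\'eray and \'Sniady \cite{FS}: if $\sigma$ is a product of $l$ transpositions and of no fewer, then $|\chi_\lambda(\sigma)|/d_\lambda\le(a\max(m,l)/N)^l$ for an absolute constant $a$. Here $1\le l\le s_N=o(N)$, so $|\rho_\lambda|\le a\eta$ when $\eta<1/a$ and $N$ is large. This proves the claim.

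By \eqref{eq:area}, $W^N_{\partial F}\to1$ in probability for every face. Two homotopic loops in a graph differ by a fixed product of conjugates of boundaries of faces, so the difference of their Wilson loops tends to zero. This settles the contractible loops.

On the projective plane, it remains to treat one simple non-contractible loop $\alpha$. It forms a graph with one face, of boundary $\alpha^2$. The integral $\E^0[\Tr(h)\chi_\lambda(h^2)]$ is the mean of $\chi_\lambda(h^2)$ over $\Sy(N-1)$. All Frobenius--Schur indicators equal $1$, so this is the number of removable boxes of $\lambda$, which is at most $\sqrt{2N}$. Hence $\E[\Tr h_\alpha]\le\sqrt{2N}$ and $W^N_\alpha\to0$. \qed

\section{Boundary conditions on the disk}\label{sec:disk}

In the last two sections, $S_t=S^N_t$ is the walk by transpositions. Each transposition occurs at rate $1/(N-1)$. A jump either merges two cycles or splits one. At most $aN$ transpositions split off a cycle of length at most $a$. We call the corresponding jumps \emph{$a$-small}; they occur at rate at most $2a$.

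\begin{proof}[Proof of Proposition \ref{prop:disk}]
Under the conditioned measure, $h_\ell$ has the law of $S_{T/4}$ given $S_T\in\mathcal B_N$.

First let $\mathcal B_N$ be the class of $N$-cycles. Only hooks contribute to the character expansion, and \eqref{eq:heat} gives
\[
\Pb(S_T\in\mathcal B_N)=\frac1N\big(1-e^{-TN/(N-1)}\big)^{N-1}.
\]
A fixed point of $S_{T/4}$ either was never moved, or was created by a $1$-small jump. The probability that $N/8$ points are never moved is at most $2^Ne^{-TN/64}$. The probability of $N/16$ such jumps decays faster than any exponential. So for $T$ large, $W^N_\ell\le1/4$ with conditional probability tending to one.

Now fix $a$, let $a$ divide $N$, and let $\mathcal B_N$ be the class whose cycles all have length $a$. Choosing a minimal factorization of each cycle, we get
\[
\Pb(S_T\in\mathcal B_N)\ge\frac{N!}{a^{N/a}(N/a)!}\cdot\frac{e^{-TN/2}}{((a-1)!)^{N/a}}\Big(\frac T{N-1}\Big)^{N-N/a}\ge e^{-CN}
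\]
for some $C=C(a,T)$. Let $V_t$ be the number of points in cycles longer than $a$. It decreases only at $a$-small jumps, by at most $2a$ each time. So for each $\eta>0$, the probability that $V_T=0$ and $\sup_{t\le T}V_t>\eta N$ decays faster than any exponential. While $V_t\le\eta N$, splits occur at rate at most $2\eta^2N$. The probability of $N/8$ such splits is at most $(16e\eta^2T)^{N/8}$, which is $o(e^{-CN})$ for $\eta$ small.

On the event $S_T\in\mathcal B_N$, merges outnumber splits by $N-N/a$. So there are at most $5N/4$ jumps, with conditional probability tending to one. Given their number, the jump times are uniform, so at most $(5/16+o(1))N$ of them precede $T/4$. Therefore $W^N_\ell\ge1/3$ with conditional probability tending to one.

Use the second class along a sufficiently fast growing sequence $(N_a)_{a\ge1}$ of multiples of $a$, and $N$-cycles for the other values of $N$. The eigenvalue distributions converge to the uniform measure on the circle, and $W^N_\ell$ has no limit in law.
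\end{proof}

\section{A computation on the torus}\label{sec:ex}

Consider simple ramified coverings of a flat square torus of area $T$, with generating loops $\alpha$ and $\beta$. The loop $\alpha^m\beta^n\alpha^{-m}\beta^{-n}$ lifts to the boundary of an $m\times n$ rectangle of squares, so its Wilson loop converges to $e^{-mnT}$.

To compute fluctuations, let $U_A$ be the number of points which the walk never moves during a time interval $A$. It differs from the trace of the increment over $A$ by at most twice a number of $1$-small jumps, which is bounded in $L^2$. A point counts in both $U_A$ and $U_{A'}$ with probability $e^{-|A\cup A'|}$. Two distinct points count respectively in $U_A$ and $U_{A'}$ with probability $e^{-|A|-|A'|+|A\cap A'|/(N-1)}$. Hence
\[
\frac1N\operatorname{Cov}(U_A,U_{A'})\to e^{-|A|-|A'|}\big(e^{|A\cap A'|}-1+|A\cap A'|\big).
\]

Take $\ell=\alpha^2\beta\alpha^{-2}\beta^{-1}$. Its lift bounds a $2\times1$ rectangle. Exactly two other translates overlap this rectangle, each in one square. For each of them, the two traces are those of the increments over $[0,2T]$ and $[T,3T]$. The remaining translates give independent traces. By Theorems \ref{th:images} and \ref{th:fluct}, $\sqrt N(W^N_\ell-e^{-2T})$ converges to a centred Gaussian variable with variance
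\[
e^{-4T}\big(e^{2T}-1+2T\big)+2e^{-4T}\big(e^T-1+T\big).
\]
The first term is the planar variance, and the second is the contribution of the images.

\end{document}
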